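\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\lev}[2]{\operatorname{I}_{#1}(#2)}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\pcal}{\mathcal P}
\newcommand{\ccal}{\mathcal C}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof for long cardinal sequences]{A short proof of the Mart\'inez--Soukup theorem on long cardinal sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez and Soukup showed that for regular $\kappa$ and $\delta<\kappa^{++}$ it is consistent that $2^\kappa$ is arbitrarily large and that locally compact scattered spaces realize all $\delta$-sequences of cardinals in $[\kappa,2^\kappa]$ which equal $\kappa$ at the ordinals of cofinality less than $\kappa$. We give a short self-contained proof that uses neither orbits nor strongly unbounded functions.
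\end{abstract}

\maketitle

\section{Introduction}

An \emph{LCS space} is a locally compact scattered Hausdorff space. We write $\lev\gamma X$ for the $\gamma$th Cantor--Bendixson level of such a space $X$. Its \emph{cardinal sequence} is
\[
\CS(X)=\seq{|\lev\gamma X|:\gamma<\delta},
\]
where $\delta$ is the first ordinal for which $\lev\delta X$ is finite. Recall that $\lev\gamma Z=Z\cap\lev\gamma X$ for every open $Z\subseteq X$. The sequence of length $\delta$ with constant value $\kappa$ is denoted by $\seq\kappa_\delta$.

Roitman \cite{R2} obtained the consistency of an LCS space with cardinal sequence $\seq\omega_{\omega_1}{}^\frown\seq{\omega_2}$. Koepke and Mart\'inez \cite{KM} did the same for $\seq\kappa_{\kappa^+}{}^\frown\seq{\kappa^{++}}$, where $\kappa$ is regular.

Assuming $\kappa^{<\kappa}=\kappa$, Mart\'inez \cite{M} forced a space with cardinal sequence $\seq\kappa_\delta$ for any $\delta<\kappa^{++}$, by means of trees of intervals and their orbits. Mart\'inez and Soukup \cite{MS1} combined this method with Koszmider's strongly unbounded functions \cite{Ko} to add a large top level when $\cf(\delta)=\kappa^+$.

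With the same tools they showed in \cite{MS} that the sizes of all levels of cofinality at least $\kappa$ can be prescribed independently. This is the result we reprove. (For $\kappa=\omega$ more is known; see \cite{S,MS2}.) Put
\[
\ccal(\kappa,\lambda,\delta)=\{f\in{}^\delta([\kappa,\lambda]\cap\mathrm{Card}): \cf(\gamma)<\kappa\text{ implies }f(\gamma)=\kappa\}.
\]

\begin{definition}[see \cite{MS}]
An LCS space $X$ is \emph{universal} for a class $\ccal$ of sequences if $\CS(X)\in\ccal$ and every member of $\ccal$ is the cardinal sequence of an open subspace of $X$.
\end{definition}

\begin{theorem}\label{main}
Let $\kappa<\lambda$ be infinite cardinals with $\kappa^{<\kappa}=\kappa$, $2^\kappa=\kappa^+$ and $\lambda^\kappa=\lambda$, and let $\delta<\kappa^{++}$. There is a generic extension with the same cardinals and cofinalities in which $2^\kappa=\lambda$ and some LCS space is universal for $\ccal(\kappa,\lambda,\delta)$. In particular, in this extension every member of $\ccal(\kappa,\lambda,\delta)$ is the cardinal sequence of an LCS space.
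\end{theorem}

This contains Theorems 1.1 and 1.3 of \cite{MS}, which also assume that $\lambda\ge\kappa^{++}$ is regular and $\lambda^{\kappa^+}=\lambda$. Note that $\kappa^{<\kappa}=\kappa$ makes $\kappa$ regular.

We keep the general plan of \cite{MS}. A graded partial order is forced with conditions of size less than $\kappa$, the additional points of the large levels are kept maximal, and infima are restricted in advance, as in \cite{R2,BS}. Two isomorphic conditions are amalgamated by placing a third copy beneath them. The order on this amalgam is taken from \cite{MS}, where it refines a construction of \cite{M}.

There are three changes. First, the tree of intervals, the orbits and the interpolation requirement (P6) of \cite{MS} are replaced by one inequality: each point has a ``birthday'', and the infimum of two incomparable points is born no later than either of them. Second, a density argument lets us copy only points of the thin part, so the amalgamation needs no case analysis on cofinalities. Third, the branches of a Kurepa tree take the place of Koszmider's theorem. (Trees with many branches have long been connected with large top levels; see \cite{R1,BS}.)

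\begin{definition}
A \emph{$\kappa^+$-Kurepa family} is a set $K\subseteq{}^{\kappa^+}2$ such that $|\{k\res\alpha:k\in K\}|\le\kappa$ for all $\alpha<\kappa^+$.
\end{definition}

\begin{theorem}\label{step}
Suppose that $\omega\le\kappa=\kappa^{<\kappa}<\lambda=\lambda^\kappa$, that $\kappa<\delta<\kappa^{++}$, and that there is a $\kappa^+$-Kurepa family of size $\lambda$. Then some $\kappa$-closed $\kappa^+$-c.c.\ poset forces that $2^\kappa=\lambda$ and that there is an LCS space universal for $\ccal(\kappa,\lambda,\delta)$.
\end{theorem}

Here \emph{$\kappa$-closed} means that decreasing sequences of length less than $\kappa$ have lower bounds. The restriction $\delta>\kappa$ is harmless: if $\delta'<\delta$, the first $\delta'$ levels of a space universal for $\ccal(\kappa,\lambda,\delta)$ form a space universal for $\ccal(\kappa,\lambda,\delta')$. So Theorem \ref{main} follows from Theorem \ref{step}, proved in Section \ref{sec:proof}, and the next proposition. Its proof is Stewart's classical forcing for a Kurepa tree (see \cite{J}).

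\begin{proposition}
If $2^\kappa=\kappa^+\le\lambda$, then some poset that preserves cardinals and cofinalities, and adds no $\kappa$-sequences of ordinals, forces that there is a $\kappa^+$-Kurepa family of size $\lambda$.
\end{proposition}

\begin{proof}
Conditions are functions $s:a\times\beta\to2$ with $\emptyset\ne a\in[\lambda]^{\le\kappa}$ and $0<\beta<\kappa^+$. The \emph{rows} of $s$ are the functions $s(\xi,\cdot)$ for $\xi\in a$. Let $t\le s$ if $t\supseteq s$ and every row of $t$ extends a row of $s$.

Taking unions shows that the poset is $\kappa^+$-closed. By $2^\kappa=\kappa^+$ and the $\Delta$-system lemma, among any $\kappa^{++}$ conditions there are two that have the same $\beta$ and the same set of rows, and agree on their common domain. Their union extends both, so the poset is $\kappa^{++}$-c.c.

We can extend a condition by repeating a row at a new index, or by prolonging its rows arbitrarily. Hence the generic function has $\lambda$ distinct rows of length $\kappa^+$. For each $\alpha<\kappa^+$, their restrictions to $\alpha$ are restrictions of the at most $\kappa$ rows of a single condition.
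\end{proof}

\section{Proof of Theorem \ref{step}}\label{sec:proof}

Fix $\kappa$, $\lambda$ and $\delta$ as in Theorem \ref{step}.

\subsection*{Graded semilattices}

Let
\[
Y=\delta\times\kappa,\qquad W=\{\zeta<\delta:\cf(\zeta)\ge\kappa\}\times[\kappa,\lambda),\qquad X=Y\cup W.
\]
Since $\kappa<\delta<\kappa^{++}$, we have $|W|=|X|=\lambda$. Take a further point $\bot$. The points of $W$ are called \emph{wide}, and those of $Y\cup\{\bot\}$ \emph{thin}. The \emph{height} of a point is given by $\pi(\seq{\gamma,i})=\gamma$ and $\pi(\bot)=-1$.

\begin{definition}
A \emph{graded semilattice} is a partial order $\seq{A,\preceq}$ with $A\subseteq X\cup\{\bot\}$ and least element $\bot$ such that
\begin{enumerate}[(G1)]
\item any $x,y\in A$ have a greatest lower bound, or \emph{meet}, $x\wedge y$;
\item if $x\prec y$, then $x$ is thin and $\pi(x)<\pi(y)$.
\end{enumerate}
\end{definition}

The passage from graded orders to spaces is standard \cite{BS,Ba,S}, and universality is obtained as in \cite{MS}. We include the argument.

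\begin{proposition}\label{space}
Let $\seq{X\cup\{\bot\},\preceq}$ be a graded semilattice such that
\begin{enumerate}
\item[\textup{(G3)}] if $x\in X$, $0\le\gamma<\pi(x)$ and $y_1,\dots,y_n\prec x$, then there is $z\prec x$ of height $\gamma$ with $z\not\preceq y_j$ for all $j$.
\end{enumerate}
Then $X$ carries an LCS topology that is universal for $\ccal(\kappa,\lambda,\delta)$. Moreover, $2^\kappa\ge\lambda$.
\end{proposition}

\begin{proof}
Give $X$ the topology generated by the sets $U(x)=\{y\in X:y\preceq x\}$ and their complements. It is Hausdorff by antisymmetry. As $U(x)\setminus U(y)=U(x)\setminus U(x\wedge y)$, the sets
\[
U(x)\setminus\bigl(U(y_1)\cup\dots\cup U(y_n)\bigr),\qquad y_1,\dots,y_n\prec x,
\]
form a neighbourhood base at $x$. So each $U(x)$ is compact, by induction on $\pi(x)$: what a neighbourhood of $x$ leaves uncovered lies in finitely many sets $U(y_j)$ with $y_j\prec x$.

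In the subspace $\{x\in X:\pi(x)\ge\gamma\}$, a point $x$ of height $\gamma$ is isolated by $U(x)$, and by (G3) no other point is isolated. By induction, $\lev\gamma X=\pi^{-1}\{\gamma\}$. Thus $X$ is an LCS space and $\CS(X)\in\ccal(\kappa,\lambda,\delta)$.

For $f\in\ccal(\kappa,\lambda,\delta)$, the set $Z=\{\seq{\gamma,i}\in X:i<f(\gamma)\}$ contains $Y$, so it is open by (G2), and $\CS(Z)=f$. Finally, the $\lambda$ clopen sets $U(x)$ have distinct traces on the dense set $\lev0X$, which has size $\kappa$. Hence $2^\kappa\ge\lambda$.
\end{proof}

\subsection*{Birthdays}

Fix a surjection $e:\kappa^+\to\delta$. We define an increasing sequence $\seq{D_\alpha:\alpha<\kappa^+}$ in $[\delta]^{\le\kappa}$, starting from $D_0=\emptyset$ and taking unions at limits. An \emph{$\alpha$-gap} is a maximal nonempty interval of $\delta$ disjoint from $D_\alpha$. Each $\alpha$-gap is determined by the first element of $D_\alpha\cup\{\delta\}$ above it, so there are at most $\kappa$ of them. To get $D_{\alpha+1}$, add to $D_\alpha$ the ordinal $e(\alpha)$ and the first $\kappa$ elements of every $\alpha$-gap (the whole gap, if it is shorter).

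For $\gamma<\delta$ let $d(\gamma)=\min\{\alpha:\gamma\in D_\alpha\}$. This is a successor ordinal. The \emph{birthday} $b(x)\le\kappa^+$ of a point $x$ is defined by $b(\bot)=0$ and
\[
b(x)=\begin{cases}
d(\pi(x))&\text{if }x\in Y,\\[2pt]
\displaystyle\sup_{\eta<\pi(x)}\min\{d(\gamma):\eta<\gamma<\pi(x)\}&\text{if }x\in W.
\end{cases}
\]
For every $\alpha<\kappa^+$, at most $\kappa$ thin points have birthday at most $\alpha$.

\subsection*{Forcing construction}

Let $\seq{k_t:t\in W}$ list a $\kappa^+$-Kurepa family without repetitions.

\begin{definition}
A condition of $\pcal$ is a graded semilattice $p=\seq{A_p,\preceq_p}$ of size less than $\kappa$ such that, for all incomparable $x,y\in A_p$,
\begin{enumerate}[(P1)]
\item $b(x\wedge y)\le\min\{b(x),b(y)\}$;
\item if $x$ and $y$ are wide, then $k_x\res b(x\wedge y)=k_y\res b(x\wedge y)$.
\end{enumerate}
We put $q\le p$ if $A_p\subseteq A_q$ and the order and meets of $q$ extend those of $p$.
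\end{definition}

The union of a decreasing sequence of fewer than $\kappa$ conditions is a condition, so $\pcal$ is $\kappa$-closed. We state the two other facts we need, and derive the theorem before proving them.

\begin{lemma}\label{dense}
Let $p\in\pcal$ and $x\in X$.
\begin{enumerate}[\upshape(a)]
\item There is $q\le p$ with $x\in A_q$.
\item If $x\in A_p$ and $0\le\gamma<\pi(x)$, there are $q\le p$ and $z\in A_q$ of height $\gamma$ such that, for all $y\in A_p$, $z\preceq_q y$ iff $x\preceq_p y$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{cc}
$\pcal$ is $\kappa^+$-c.c.
\end{lemma}

By closure and Lemma \ref{cc}, $\pcal$ preserves cardinals and cofinalities. Since $|\pcal|\le\lambda^{<\kappa}=\lambda$, there are at most $(\lambda^\kappa)^\kappa=\lambda$ nice names for subsets of $\kappa$, so $2^\kappa\le\lambda$ in the extension. By Lemma \ref{dense}, the union of a generic filter is a graded semilattice on $X\cup\{\bot\}$ satisfying (G3). Proposition \ref{space}, applied in the extension, now gives Theorem \ref{step}.

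\begin{proof}[Proof of Lemma \ref{dense}]
(a) If $x\notin A_p$, add it so that it is comparable only with $\bot$.

(b) Choose $z\in(\{\gamma\}\times\kappa)\setminus A_p$. Put only $\bot$ strictly below $z$, and put exactly the points $y\succeq_p x$ strictly above it. Old meets are preserved, because a meet of points above $x$ is above $x$.

In both cases every new incomparable pair has meet $\bot$, so (P1) and (P2) hold.
\end{proof}

The proof of Lemma \ref{cc} takes place in a dense subset of $\pcal$. Call a condition $p$ \emph{capped} if for every $x\in A_p$ there is a largest thin point $\overline x\preceq_p x$, and $b(\overline x)\le b(x)$. For thin $x$ this is automatic, with $\overline x=x$.

\begin{lemma}\label{cap}
Every condition has a capped extension.
\end{lemma}

\begin{proof}
Let $p\in\pcal$, and let $t\in A_p$ be wide, of height $\zeta$. The function $\mu(\eta)=\min\{d(\gamma):\eta<\gamma<\zeta\}$ is nondecreasing on $\zeta$ and has supremum $b(t)$. If $y\in A_p$ is incomparable with $t$, then $b(t\wedge y)\le b(t)$, and $b(t\wedge y)$ is zero or a successor because $t\wedge y$ is thin. Hence $b(t\wedge y)\le\mu(\eta)$ for all large $\eta<\zeta$. As $|A_p|<\kappa\le\cf(\zeta)$, one $\eta<\zeta$ works for all such $y$ and also bounds the heights of all points strictly below $t$.

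Choose $\gamma\in(\eta,\zeta)$ with $d(\gamma)=\mu(\eta)$, and a thin point $s\notin A_p$ of height $\gamma$. Insert $s$ immediately below $t$: for $y\in A_p$, let $y\prec s$ iff $y\prec t$, and $s\prec y$ iff $y=t$. Since $t$ is maximal, this is a graded semilattice with the old meets, in which $s\wedge y=t\wedge y$ for $y\in A_p\setminus\{t\}$. If $y$ is incomparable with $s$, then it is incomparable with $t$, so
\[
b(s\wedge y)=b(t\wedge y)\le\min\{\mu(\eta),b(y)\}=\min\{b(s),b(y)\}.
\]
We have thus extended $p$ to a condition in which $s$ serves as $\overline t$.

This step adds no wide point and changes nothing below the other wide points. Carry it out for each wide point of $p$ in turn, taking unions at limits.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cc}]
Let $\kappa^+$ conditions be given. We select two of them and construct a common extension.

By Lemma \ref{cap} and $\kappa^{<\kappa}=\kappa$, we may assume that the conditions are capped and that their underlying sets form a $\Delta$-system with root $R$. Choose $\alpha<\kappa^+$ so that $b(a)\le\alpha$ for all thin $a\in R$ and the functions $k_t\res\alpha$, for wide $t\in R$, are pairwise distinct. After discarding at most $\kappa$ conditions, every thin point $x\notin R$ of a remaining condition has $b(x)>\alpha+1$.

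There are at most $\kappa$ many $\alpha$-gaps, and at most $\kappa$ functions $k_t\res(\alpha+1)$. Using $\kappa^{<\kappa}=\kappa$ again, we find two of the conditions, $p$ and $q$, with underlying sets $A$ and $B$, and an order isomorphism $x\mapsto x'$ from $p$ onto $q$ such that
\begin{enumerate}[(A)]
\item $a'=a$ for $a\in R=A\cap B$, and $x'$ is wide iff $x$ is wide;
\item if $x\in A\setminus R$ is thin, then $\pi(x)$ and $\pi(x')$ lie in the same $\alpha$-gap;
\item if $x\in A$ is wide, then $k_x\res(\alpha+1)=k_{x'}\res(\alpha+1)$.
\end{enumerate}
From now on $\preceq$, $\wedge$ and $\overline x$ refer to $p$.

\begin{claim}\label{root}
If $a\in R$ is thin, $x\in A$ and $x\not\preceq a$, then $b(a\wedge x)\le b(a)$ and $a\wedge x\in R$. Moreover, $R$ is closed under $\wedge$.
\end{claim}

\begin{proof}
A thin point of $A$ belongs to $R$ iff its birthday is at most $\alpha$. The first assertion follows, since either $a\wedge x=a$ or (P1) applies. For the second it remains to consider distinct wide $s,t\in R$. For these, $b(s\wedge t)<\alpha$ by (P2) and the choice of $\alpha$.
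\end{proof}

We now make a third copy of the thin part of $p$. For thin $a\in R$ let $a^*=a$. For thin $x=\seq{\gamma,i}\in A\setminus R$, let $J$ be the $\alpha$-gap containing $\gamma$, and put
\[
x^*=\seq{\min J+\otp(\pi[A]\cap\gamma),\ i}.
\]
Both $\pi(x)$ and $\pi(x')$ lie in $J\setminus D_{\alpha+1}$, so they are at least $\min J+\kappa$. Hence $\pi(x^*)$ is one of the first $\kappa$ elements of $J$, and $b(x^*)=\alpha+1$. It follows that
\[
N=\{x^*:x\in A\setminus R\text{ is thin}\}
\]
is a set of thin points disjoint from $A\cup B$. Heights move only within their own $\alpha$-gaps and keep their relative order. So $x\mapsto x^*$ is injective, and for thin $x,y\in A$ we have
\begin{gather}
b(x^*)=\min\{b(x),\alpha+1\}=\min\{b(x'),\alpha+1\},\label{birth}\\
x\prec y\ \Rightarrow\ \pi(x^*)<\pi(y^*),\qquad x\notin R\ \Rightarrow\ \pi(x^*)<\pi(x),\pi(x').\label{height}
\end{gather}
Nothing more about $x^*$ will be used, so the roles of $p$ and $q$ are symmetric.

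Let $E=A\cup B\cup N$, and define $g:E\to A$ by $g(x)=g(x')=g(x^*)=x$. For $x,y\in E$, let $x\sqsubseteq y$ iff $g(x)\preceq g(y)$ and at least one of the following holds:
\begin{enumerate}[(i)]
\item $x,y\in A$ or $x,y\in B$;
\item $x\in N$;
\item $g(x)\preceq a\preceq g(y)$ for some $a\in R$.
\end{enumerate}
On $A$ and on $B$ this relation is the order of $p$ and of $q$, respectively. Also,
\begin{gather}
\text{if $x\in N\cup R$, then $x\sqsubseteq y$ iff $g(x)\preceq g(y)$;}\label{low}\\
\text{if $x\in A\setminus R$ and $y\notin A\setminus R$, then $x\sqsubseteq y$ iff (iii) holds,}\label{cross}
\end{gather}
and \eqref{cross} holds with $B$ in place of $A$ as well. We show that $r=\seq{E,\sqsubseteq}$ is a condition below $p$ and $q$.

\begin{claim}\label{order}
The relation $\sqsubseteq$ is a partial order with least element $\bot$, and it satisfies \textup{(G2)}.
\end{claim}

\begin{proof}
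Clearly $\bot\sqsubseteq x\sqsubseteq x$ for all $x$. Suppose $x\sqsubseteq y\sqsubseteq z$, so that $g(x)\preceq g(z)$. If $x\in N\cup R$, or if one of the two steps satisfies (iii), then $x\sqsubseteq z$. Otherwise, by \eqref{cross}, the three points all lie in $A\setminus R$ or all lie in $B\setminus R$, and again $x\sqsubseteq z$.

It remains to check (G2), which implies antisymmetry. Let $x\sqsubseteq y$ and $x\ne y$. We may assume that (i) fails. If $x\in N\cup R$, then $x$ is thin: either $x\in N$, or $x\in R$, $y\in N$ and $x\prec g(y)$. So $x=u^*$ for some $u\preceq g(y)$, and $\pi(x)<\pi(y)$ by \eqref{height} and (G2) for $p$ and $q$. If $x\notin N\cup R$, take $a$ as in (iii). Then $x$ is strictly below $a$ in $p$ or in $q$, so $x$ is thin and $\pi(x)<\pi(a)$. As $a\sqsubseteq y$, the cases already treated give $\pi(a)\le\pi(y)$.
\end{proof}

\begin{claim}\label{old}
The meets of $p$ and of $q$ remain meets in $r$.
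\end{claim}

\begin{proof}
By symmetry, let $x,y\in A$, and suppose $z\sqsubseteq x,y$. Then $g(z)\preceq x\wedge y$, which gives $z\sqsubseteq x\wedge y$ unless $z\in B\setminus R$. In that case \eqref{cross} provides $a_0,a_1\in R$ with $g(z)\preceq a_0\preceq x$ and $g(z)\preceq a_1\preceq y$. By Claim \ref{root}, $a_0\wedge a_1\in R$, and this point witnesses $z\sqsubseteq x\wedge y$.
\end{proof}

\begin{claim}\label{new}
Suppose that $x,y\in E$ are $\sqsubseteq$-incomparable and that \textup{(i)} fails. Put $m=\overline{g(x)}\wedge\overline{g(y)}$. Then $m^*$ is the meet of $x$ and $y$ in $r$, and \textup{(P1)} and \textup{(P2)} hold for this pair.
\end{claim}

\begin{proof}
Note that $m$ is the largest thin common lower bound of $g(x)$ and $g(y)$. If $a\in R$ and $a\preceq g(x)$, then $g(y)\not\preceq a$, since otherwise $y\sqsubseteq x$ by (iii). So Claim \ref{root} gives
\begin{equation}\label{key}
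a\wedge g(y)\in R\ \text{ and }\ b(a\wedge g(y))\le b(a)\quad\text{for all thin $a\in R$ with $a\preceq g(x)$.}
\end{equation}

\emph{The meet.} By \eqref{low}, $m^*\sqsubseteq x,y$. Let $z\sqsubseteq x,y$. Then $z\ne x$, so $z$ is thin and $g(z)\preceq m$. If $z\in N\cup R$, then $z\sqsubseteq m^*$ by \eqref{low}. Otherwise, since (i) fails, we may assume by symmetry that $z\in A\setminus R$ and $x\notin A$. By \eqref{cross} there is $a\in R$ with $z\preceq a\preceq g(x)$. As $g(x)\notin R$, we have $a\prec g(x)$, so $a$ is thin. Now $z\preceq a\wedge g(y)\preceq m$, and $a\wedge g(y)\in R$ by \eqref{key}. Thus $z\sqsubseteq m^*$.

\emph{Property} (P1). By symmetry it suffices to show $b(m^*)\le b(x)$. This follows from \eqref{birth} if $b(x)>\alpha$. If $b(x)\le\alpha$, then $x\notin N$, and we may assume $x\in A$. Since $p$ is capped, $b(\overline x)\le b(x)\le\alpha$, so $\overline x\in R$. As $m=\overline x\wedge g(y)$, \eqref{birth} and \eqref{key} give
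\[
b(m^*)\le b(m)\le b(\overline x)\le b(x).
\]

\emph{Property} (P2). If $x$ and $y$ are wide, we may assume $x\in A\setminus R$ and $y\in B\setminus R$. Put $\beta=b(m^*)$. Since $\beta\le\alpha+1$, (C) gives $k_y\res\beta=k_{g(y)}\res\beta$. If $g(y)=x$, we are done. Otherwise $x$ and $g(y)$ are incomparable wide points of $p$ with meet $m$. Since $\beta\le b(m)$, (P2) for $p$ gives $k_{g(y)}\res\beta=k_x\res\beta$.
\end{proof}

We have $|E|<\kappa$, and by Claims \ref{order}--\ref{new} the order $r$ is a graded semilattice extending $p$ and $q$. Incomparable pairs satisfying (i) inherit (P1) and (P2) from $p$ or $q$, and Claim \ref{new} covers the others. Hence $r\in\pcal$ and $r\le p,q$. This proves Lemma \ref{cc}, and with it Theorems \ref{step} and \ref{main}.
\end{proof}

\end{document}
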